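\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand\ee{e^+e^-}

\begin{document}

\title{Constraints on dark photons from $\pi^0$ decays in an 800 GeV proton beam dump}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dark photons $A'$ with masses of 25--100 MeV and mixing $\epsilon\sim10^{-4}$
have escaped both prompt searches and long beam dumps. They would have been
produced through $\pi^0\to\gamma A'$ in the short dump of Fermilab experiment
E605, which in 1986 looked for axions decaying to $\ee$. The ratio of the $A'$
and axion signals is bounded here from below, so that the axion limit carries
over without knowledge of the exposure or the background. The efficiency is
assumed not to depend on the pair mass. If it is also flat in energy and decay
position, the 90\% C.L. exclusion extends up to $\epsilon=2.3\times10^{-4}$,
$1.0\times10^{-4}$ and $3.5\times10^{-5}$ at $M_{A'}=29$, 57 and 103 MeV. These
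values exceed the upper boundary of the 2026 FASER exclusion by factors of about
2.2, 1.9 and 1.2 or more. For an arbitrary dependence of the efficiency on energy
and decay position, new parameter space is excluded up to 56 MeV.
\end{abstract}
\maketitle

Dark matter may belong to a sector that carries no Standard Model charges. If
this sector contains a $U'(1)$ gauge group, its boson $A'$, the dark photon, can
communicate with ordinary matter through the term \cite{okun,holdom}
\begin{equation}
L_{int}=-\tfrac12\epsilon F_{\mu\nu}A'^{\mu\nu}.
\end{equation}
In the minimal model considered here, an $A'$ lighter than the pion decays into
$\ee$, and its mass $M\equiv M_{A'}$ and mixing $\epsilon$ are the only
parameters. A recent review is given in Ref.~\cite{review}.

Gninenko \cite{gninenko} used the SINDRUM data \cite{sindrum} on
$\pi^0\to\gamma\ee$ to exclude $\epsilon\gtrsim10^{-3}$ for
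$25\lesssim M\lesssim120$ MeV. NA48/2 \cite{na48}, BaBar \cite{babar} and A1
\cite{a1} have since improved this bound, but prompt searches do not reach below
$\epsilon\simeq4\times10^{-4}$ at these masses. Much smaller mixings are excluded
by electron \cite{best,andreas} and proton \cite{bb,nomad,charm,na62} beam dumps
and by FASER \cite{faser}. These experiments lose the signal once the $A'$ decays
inside the shielding. At fixed energy the decay length depends only on the
product $\epsilon M$, which is therefore the natural variable for comparing them.

The strongest such result in this mass range is the FASER search with
177 fb$^{-1}$ \cite{faser}. It covers masses from about 10 MeV upward and mixings
up to about $3\times10^{-4}$. At fixed $\epsilon M$ the yield falls with
increasing mass, so its exclusion is confined to
\begin{equation}
\epsilon M\lesssim3~{\rm keV}.
\label{faser}
\end{equation}
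Short electron dumps, of which NA64 is the most recent, reach larger
$\epsilon M$, but only for $M\lesssim24$ MeV \cite{na64}. The gap between
Eq.~(\ref{faser}) and the prompt searches is a target of HPS \cite{hps} and of
the proposed electron mode of SeaQuest \cite{seaquest}.

The purpose of this note is to show that part of the gap was already probed by
Fermilab experiment E605 \cite{e605}. Its result is known as an axion bound (see,
e.g., Ref.~\cite{aw}), but to my knowledge it has not been applied to dark
photons. The use of $\pi^0$ decays in old proton dumps follows
Refs.~\cite{bpr,bb,nomad}. The advantage of a dump only a few meters long was
emphasized in Ref.~\cite{seaquest}, and normalizing a reinterpretation to a
published limit is the method of Ref.~\cite{darkcast}. The new step is an
inequality between the $A'$ and axion signals.

E605 sent protons of energy $E_0=800$ GeV into a magnetized dump 5.5 m long and
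searched behind it for $\ee$ pairs from neutral penetrating particles. The
result was expressed as a limit on a pseudoscalar $a$ that couples only to
electrons and is radiated by the $e^\pm$ of the showers. For $m_a=1.8$ MeV the
lifetimes excluded at 90\% C.L. are \cite{e605,pdg}
\begin{equation}
1\times10^{-14}\lesssim\tau_a\lesssim1\times10^{-11}~{\rm s}.
\label{lifetime}
\end{equation}
Only the short end, $\tau_0$, is needed below. Since it is listed with one
significant figure, results are given both for $\tau_0=1.0\times10^{-14}$ s and
for $1.5\times10^{-14}$ s. The distance from the production point to the end of
the dump is taken as $L=5$ m, which leaves about three interaction lengths for
the depth of production.

The photons that start these showers come mostly from $\pi^0$ decays, and the
same decays would produce $A'$'s. An $A'$ decaying behind the dump would give a
narrow forward pair, as an axion does. For $M=100$ MeV and an energy of 400 GeV
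the opening angle of a symmetric pair is 0.5 mrad, smaller than the typical
production angle of about 1 mrad. I assume that the selection is blind to
differences of this size. The efficiency $\zeta(y,z,h)$ is then the same for both
particles. Here $yE_0$ is the pair energy, $z$ the flight distance, and $h$ the
share of the energy taken by the positron.

For $N_p$ protons, the expected number of events from $X=a$ or $A'$ is
\begin{equation}
N_X=N_p\!\int\! dy\,\Phi_X(y)\!\int_L^\infty\!\frac{dz}{\lambda_X}
e^{-z/\lambda_X}\!\int\! dh\,p_X(h)\,\zeta ,
\label{nev}
\end{equation}
where $\Phi_X$ is the spectrum per proton, $\lambda_X=yE_0c\tau_X/M_X$, and
$p_X$ is the distribution of $h$. Equation~(\ref{lifetime}) means that
$N_a(\tau_0)$ is at least the 90\% C.L. upper limit on the number of signal
events. Hence every point $(M,\epsilon)$ with
\begin{equation}
R\equiv N_{A'}/N_a(\tau_0)\geq1
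\label{crit}
\end{equation}
is excluded at the same confidence level. The exposure, the background and the
normalization of the pion yield do not enter $R$. The factors in
Eq.~(\ref{nev}) are now compared one by one.

The decay rates are
\begin{equation}
\Gamma_{A'}=\tfrac13\alpha\epsilon^2M,\qquad
\Gamma_a=\tfrac12\alpha_am_a\beta ,
\label{rate}
\end{equation}
where $4\pi\alpha_a$ is the squared Yukawa coupling and
$\beta^2=1-4m_e^2/m_a^2=0.678$. Write $L/\lambda_{A'}=\kappa/y$ and
$L/\lambda_a=\kappa_0/y$, so that
\begin{equation}
\kappa=\Bigl(\frac{\epsilon M}{3.60~{\rm keV}}\Bigr)^2,\qquad
\kappa_0=3.75\,\frac{10^{-14}~{\rm s}}{\tau_0}.
\label{kappa}
\end{equation}
With $u=\kappa/\kappa_0$, Eq.~(\ref{rate}) gives
\begin{equation}
\frac{\epsilon^2}{\alpha_a/2\alpha}=3\beta u\,\frac{m_a^2}{M^2}.
\label{coupl}
\end{equation}

For the axion, $p_a=1/\beta$ on the interval $|2h-1|<\beta$. The $A'$ is
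transverse in the pion frame and decays according to $1+\cos^2\theta$. This
distribution is nowhere below $3/4$ of the isotropic one, whichever axis is used
to define $h$. Therefore
\begin{equation}
p_{A'}(h)\geq\tfrac34\beta\,p_a(h).
\label{share}
\end{equation}

With $r=M^2/M_{\pi^0}^2$, the branching fraction for $A'$ production is
\cite{bpr}
\begin{equation}
Br(\pi^0\to\gamma A')=2\epsilon^2(1-r)^3Br(\pi^0\to\gamma\gamma).
\end{equation}
The fraction of the pion energy carried by the $A'$ is uniform between $r$ and
1. If $n(x)$ is the $\pi^0$ spectrum in $x=E_\pi/E_0$, the photon and $A'$
spectra are
\begin{eqnarray}
\Phi_\gamma(y)&=&2Br(\pi^0\to\gamma\gamma)\int_y^1n(x)\frac{dx}{x},\nonumber\\
\Phi_{A'}(y)&=&\epsilon^2(1-r)^2\bigl[\Phi_\gamma(y)-\Phi_\gamma(y/r)\bigr].
\label{fluxA}
\end{eqnarray}
The small contribution of $\eta$ mesons, which feed both spectra, is neglected.

All that is needed about $n(x)$ is a lower bound on its steepness. I use the fit
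of Ref.~\cite{bmpt} to 400--450 GeV data and assume Feynman scaling. Integrating
the fit over $p_T$, averaging $\pi^+$ and $\pi^-$, and scaling from beryllium to
copper with the exponent given there for $p_T=0.3$ GeV yields
\begin{eqnarray}
n(x)&\propto&\frac{(1-x)^{3.45}}{x}(1+1.57x)\bigl(x^{-0.211}+x^{-0.383}\bigr)
\nonumber\\
&&\times\Bigl[1+\frac{(1+x)^{-2.65}}{1.05}\Bigr]\,7.05^{-0.55x+0.26x^2}.
\end{eqnarray}
Let $\rho(x)=x/(1-x)$. The slope $\sigma_n=-d\ln n/d\ln x$ equals
$1+3.45\rho+\delta(x)$. The slowly varying remainder $\delta$ takes the values
0.38, 0.40, 0.31, 0.24, 0.15, 0.04 and $-0.08$ at $x=0.1$, 0.4, 0.6, 0.7, 0.8,
0.9 and 1. Thus $\delta\geq0.3-0.05\rho$, that is, $\sigma_n\geq1.3+3.4\rho$.

Now put $\sigma=1.3+4.4\rho$. Since
$x\sigma'/\sigma=4.4\rho(1+\rho)/\sigma\geq\rho$,
\begin{equation}
-x\frac{d}{dx}\frac{n}{\sigma}
=\frac{n}{\sigma}\Bigl(\sigma_n+\frac{x\sigma'}{\sigma}\Bigr)\geq n .
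\end{equation}
Integration from $y$ to 1 gives $\int_y^1n\,dx/x\leq n(y)/\sigma(y)$, which says
that $-d\ln\Phi_\gamma/d\ln y\geq\sigma(y)$. Equivalently,
\begin{equation}
\Phi_\gamma/\varphi~\mbox{is nonincreasing},\quad
\varphi(y)=y^{-1.3}(1-y)^{4.4}.
\label{slope}
\end{equation}
Reinteractions of nucleons and pions add copies of these spectra scaled to lower
energy. They preserve Eq.~(\ref{slope}) because $\sigma$ is increasing.

Consider next the axion flux. In complete screening, the probability per
radiation length for an electron to give a fraction $\xi$ of its energy to an
axion is \cite{tsai,liu}
\begin{equation}
\frac{dP}{d\xi}=\frac{\alpha_a}{2\alpha}\,\xi\,\frac{1+2f/3}{(1+f)^2},\qquad
f=\mu\frac{1-\xi}{\xi^2},
\label{brems}
\end{equation}
with $\mu=m_a^2/m_e^2=12.41$. I multiply this by $c_0=1.2$. The factor allows for
the terms without the screening logarithm (about 10\%) and for the few
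centimeters by which the axion is born downstream of its parent photon (a few
percent).

In the standard high-energy cascade theory \cite{rossi}, a photon source
$y^{-s-1}$ with $s>1$ produces an $e^\pm$ track length, in radiation lengths,
equal to $T(s)y^{-s-1}$, where
\begin{eqnarray}
T&=&\frac{B}{\frac79A-BC},\qquad C=\frac{4}{3s(s+1)}+\frac1{s+2},\nonumber\\
A&=&\frac43(H_{s+1}-1)+\frac12-\frac1{(s+1)(s+2)},\nonumber\\
B&=&\frac2{s+1}-\frac{8}{3(s+2)(s+3)},
\end{eqnarray}
and $H_s$ is the harmonic number. All shower generations are included. The
resulting axion spectrum is $c_0(\alpha_a/2\alpha)W(s)y^{-s-1}$, with
\begin{equation}
W=TG,\qquad G(s)=\int_0^1\xi^{s+1}\frac{1+2f/3}{(1+f)^2}\,d\xi .
\end{equation}
Equivalently, $c_0(\alpha_a/2\alpha)W(s)$ is the mean value of $\sum v^s$ over
the axions from one photon, where $v=E_a/E_\gamma$.

The fraction in the integrand decreases with $f$, and $f\geq\mu\ln(1/\xi)$.
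Replacing $f$ by this lower bound gives
\begin{equation}
G\leq\bar G=\frac{1+(2-b)e^bE_1(b)}{3\mu},\qquad b=\frac{s+2}{\mu},
\end{equation}
where $E_1$ is the exponential integral. As Table~\ref{moments} shows,
$(s-0.3)^{3/2}T\bar G$ falls slowly from its value at $s=2$. At large $s$ it
tends to zero. Hence
\begin{equation}
W(s)\leq\bar W(s)=0.101\,(s-0.3)^{-3/2},\qquad s\geq2 .
\label{wbar}
\end{equation}

\begin{table}
\caption{Cascade and bremsstrahlung moments.}
\label{moments}
\begin{ruledtabular}
\begin{tabular}{cccc}
$s$&$T$&$\bar G$&$(s-0.3)^{3/2}T\bar G$\\ \hline
2&0.570&0.0799&0.1009\\
3&0.306&0.0716&0.0971\\
4&0.208&0.0652&0.0967\\
6&0.125&0.0557&0.0948\\
8&0.0879&0.0489&0.0919\\
12&0.0536&0.0397&0.0852\\
16&0.0378&0.0336&0.0790\\
\end{tabular}
\end{ruledtabular}
\end{table}

Axions of energy $y$ come only from photons with $y'\geq y$, and their number is
a positive linear functional of the photon spectrum. By Eq.~(\ref{slope}),
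$\Phi_\gamma(y')\leq\Phi_\gamma(y)(y/y')^{\sigma(y)}$. Applying
Eq.~(\ref{wbar}) with $s=\sigma(y)-1=0.3+4.4\rho$ gives
\begin{equation}
\Phi_a(y)\leq0.011\,c_0\,\frac{\alpha_a}{2\alpha}\,\rho(y)^{-3/2}\,\Phi_\gamma(y)
\label{fluxa}
\end{equation}
for $s\geq2$, that is, for $y\geq y_*=0.279$.

The bound also holds at lower energies. The function $y^3\varphi$ has its
maximum at $y_*$, so for $y<y_*$ one may use
$\Phi_\gamma(y')\leq\Phi_\gamma(y)[\varphi(y_*)/\varphi(y)](y_*/y')^3$. This
gives Eq.~(\ref{fluxa}) with an extra factor
$(y_*/y)^{0.2}[(1-y_*)/(1-y)]^{5.9}$. The factor is log-convex, and equals 0.45
at $y=10^{-3}$ and 1 at $y_*$. It therefore does not exceed 1 at any relevant
energy.

A first bound on $R$ now follows for an arbitrary function $\zeta\geq0$. Let
$K=\kappa_0-\kappa>0$. For $z\geq L$ the decay densities in Eq.~(\ref{nev}) have
the ratio
\begin{equation}
\frac{\lambda_a\,e^{-z/\lambda_{A'}}}{\lambda_{A'}\,e^{-z/\lambda_a}}
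=u\,e^{(1-u)z/\lambda_a}\geq u\,e^{K/y}.
\label{decay}
\end{equation}
The ratio of two integrals with nonnegative integrands is at least the minimum
ratio of the integrands. Combining Eqs.~(\ref{coupl}), (\ref{share}),
(\ref{fluxA}), (\ref{fluxa}) and (\ref{decay}) for $y\geq r$, where
$\Phi_\gamma(y/r)=0$, one finds
\begin{equation}
R\geq\frac{\Lambda^2(1-r)^2}{M^2}\,u^2\,
\min_y\frac{\rho^{3/2}e^{K/y}}{0.011},
\label{rmin}
\end{equation}
with $\Lambda^2=9\beta^2m_a^2/4c_0=4.12$ MeV$^2$. Since $1/y=1+1/\rho$, the
minimum is at $\rho=2K/3$, where $\rho^{3/2}e^{K/y}=(2eK/3)^{3/2}e^K$.

The range $y<r$ does not lower this minimum if $K\geq0.5$ and $r\leq0.18$. There
the subtraction in Eq.~(\ref{fluxA}) costs a factor no smaller than
$1-r^{1.3}\geq0.89$, while $\rho^{3/2}e^{K/y}$ exceeds its minimum by a factor
of at least 1.16. Under these two conditions Eq.~(\ref{crit}) is satisfied
whenever
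\begin{equation}
\frac{M}{1-r}\leq30.2~{\rm MeV}\times u\,K^{3/4}e^{K/2}.
\label{any}
\end{equation}

Equation~(\ref{any}) allows the whole acceptance to lie at the least favorable
energy and decay point. A stronger bound follows in the approximation usual for
beam dumps, in which $\zeta$ is independent of $y$ and $z$ above a threshold and
inside a decay region. I take the threshold $y_0=0.25$ (200 GeV) and a decay
region of length $D=L$.

Because $1/v-1\geq\ln(1/v)$, an axion from a photon of energy $y$ survives the
dump with probability
\begin{equation}
e^{-\kappa_0/vy}\leq e^{-\kappa_0/y}\,v^{\kappa_0/y}.
\end{equation}
The sum over axions thus gives the moment $W(\kappa_0/y)$. Bounding the axion
decay probability behind the dump by 1, one obtains
\begin{equation}
R\geq\frac{\Lambda^2(1-r)^2}{M^2}\,u\,\frac{J}{J_a},
\label{flat}
\end{equation}
where
\begin{eqnarray}
J&=&\int_{y_0}^1\!dy\,\bigl[\varphi(y)-\varphi(y/r)\bigr]
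e^{-\kappa/y}\bigl(1-e^{-\kappa/y}\bigr),\nonumber\\
J_a&=&\int_{y_0}^1\!dy\,\varphi(y)\,e^{-\kappa_0/y}\,\bar W(\kappa_0/y),
\label{jj}
\end{eqnarray}
and $\varphi=0$ for arguments above 1.

Here $\Phi_\gamma$ has been replaced by $\varphi$, the hardest spectrum allowed
by Eq.~(\ref{slope}). This can only lower $R$, because
$\Phi_\gamma(y/r)/\Phi_\gamma(y)\leq\varphi(y/r)/\varphi(y)$ and, for the
parameters used below, the ratio of the two integrands decreases with $y$. A
lower threshold or a longer decay region would raise the bound.

The integrals are evaluated by the midpoint rule at $y=0.3,0.4,\dots,0.9$, where
$\varphi=0.996$, 0.348, 0.117, 0.0345, 0.00796, 0.00112 and $4.6\times10^{-5}$.
This gives $J_a=1.37\times10^{-7}$ for $\kappa_0=3.75$ and
$J_a=2.56\times10^{-6}$ for $\kappa_0=2.50$. The term $\varphi(y/r)$ reduces $J$
by less than 1\% below 90 MeV and by about 12\% at 108 MeV.

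\begin{table}
\caption{Largest mass (in MeV) excluded at 90\% C.L. for a given $\epsilon M$.
The columns marked 1.0 and 1.5 refer to $\tau_0$ in units of $10^{-14}$ s. The
listed $J$ is for $r\leq y_0$; the masses include the term $\varphi(y/r)$.
Earlier experiments exclude $\epsilon M\lesssim3$ keV, or $M\lesssim24$ MeV.}
\label{result}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
&&&\multicolumn{2}{c}{flat $\zeta$, Eq.~(\ref{flat})}
&\multicolumn{2}{c}{any $\zeta$, Eq.~(\ref{any})}\\
$\epsilon M$ (keV)&$\kappa$&$10^4J$&1.0&1.5&1.0&1.5\\ \hline
6.7&3.5&0.339&29&--&--&--\\
6.2&3.0&0.892&41&--&27&--\\
5.7&2.5&2.48&57&19&40&--\\
5.1&2.0&7.40&75&29&50&18\\
4.4&1.5&23.7&91&43&56&28\\
3.6&1.0&81.1&103&58&56&32\\
3.1&0.75&150&106&65&52&31\\
2.5&0.5&262&108&68&44&26\\
\end{tabular}
\end{ruledtabular}
\end{table}

The resulting exclusion is given in Table~\ref{result}. With the listed E605
limit and a flat efficiency, its upper boundary passes through
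\begin{equation}
\begin{array}{c|ccccc}
M~({\rm MeV})&29&57&75&91&103\\ \hline
10^4\,\epsilon&2.3&1.0&0.68&0.48&0.35
\end{array}
\label{main}
\end{equation}
These mixings exceed Eq.~(\ref{faser}) by factors of about 2.2, 1.9, 1.7, 1.5
and 1.2. They are 4 to 30 times smaller than the value $10^{-3}$ reached in
Ref.~\cite{gninenko}. Each of the four variants in the table contains points
with $M>24$ MeV and $\epsilon M>3$ keV, which were not excluded before. The gain
over FASER comes from the ratio of beam energy to shielding length, which is
about 150 GeV/m for E605 and 14 GeV/m for FASER. The new band does not join the
region excluded by prompt searches, and a narrower gap remains between them.

The size of the signal can be checked without reference to axions. The
normalization of Ref.~\cite{bmpt} gives $n(0.5)\simeq0.06$ per proton, and hence
$\Phi_\gamma\simeq0.17\varphi$ near $y=0.5$. The number of $A'$ decays above
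200 GeV in the decay region is then about $0.17N_p\epsilon^2(1-r)^2J$. On the
boundary (\ref{main}) this is about 3 decays per $10^{13}$ protons. On the
flat-efficiency boundary for $\tau_0=1.5\times10^{-14}$ s it is about 35.

These limits are a reinterpretation and are conditional on its inputs. The
interval (\ref{lifetime}) and the dump length are quoted values, which I have
not been able to check against the full text of Ref.~\cite{e605}. The dependence
on them is explicit in Eq.~(\ref{kappa}), and new parameter space survives
sizable changes. With $L=D=4$ m, Eq.~(\ref{flat}) still excludes $M\leq63$ MeV at
$\epsilon M=4.9$ keV. With $\tau_0=2\times10^{-14}$ s it still excludes
$M\leq33$ MeV at 3.6 keV.

Nor have I verified against the E605 cuts that the efficiency is independent of
the pair mass. If heavier pairs were accepted with a relative efficiency $q$,
the allowed $M/(1-r)$ in Eqs.~(\ref{any}) and (\ref{flat}) would be multiplied
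by $\sqrt q$. A tight cut on the pair mass would confine the result to masses
below that cut. In the other direction, E772 later improved the axion limit at
short lifetimes with the same spectrometer \cite{e772}. Inserting its parameters
into the same inequalities should enlarge the excluded area.

In summary, the E605 axion limit has been converted into a bound on dark photons
from $\pi^0\to\gamma A'$ by comparing the two signals analytically. For a flat,
mass-independent efficiency, the excluded region extends beyond that of FASER for
$25\lesssim M_{A'}\lesssim100$ MeV, by up to a factor of about two in
$\epsilon$. With no assumption on how the efficiency varies with energy and decay
position, it does so for $25\lesssim M_{A'}\lesssim56$ MeV. If the E605 lifetime
limit is weakened by 50\%, these ranges end at 65 and 32 MeV, respectively.

\end{document}
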